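\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\dimB}{\dim_{\rm B}}
\newcommand{\dimP}{\dim_{\rm P}}
\DeclareMathOperator{\cnt}{cnt}
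\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The dimension of every CPLIFS]{The dimension of piecewise linear iterated function systems on the line with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the attractor of every iterated function system on the line formed by continuous piecewise linear contractions with non-zero slopes. The Hausdorff and box dimensions coincide. Their value is the minimum of $1$ and the exponent given by the cylinder intervals when repeated intervals are counted once. No separation, smallness, injectivity or typicality is assumed. It follows that the usual formula with the natural dimension holds unless two compositions coincide. For fixed slopes of modulus at most $1/2$, the parameters at which that formula fails lie in countably many hyperplanes, and the bound $1/2$ cannot be raised. The proof finds large free self-similar subsystems and applies to them the recent solution of the exact overlaps conjecture.
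\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Attractors and their cylinder intervals}
A \texttt{Continuous Piecewise Linear Iterated Function System (CPLIFS)} is a list $\F=\{f_k\}_{k=1}^m$, $m\ge 2$, of continuous piecewise linear maps $\R\to\R$, each with finitely many breaking points and with all slopes in $(-1,1)\setminus\{0\}$. The maps need not be injective. Its attractor $\Lambda$ is the non-empty compact set with $\Lambda=\bigcup_k f_k(\Lambda)$.

Let $I$ be the smallest non-empty compact interval such that $f_k(I)\subset I$ for all $k\in[m]:=\{1,\dots,m\}$. For $w\in[m]^n$ put $f_w:=f_{w_1}\circ\dots\circ f_{w_n}$ and $I_w:=f_w(I)$. The cylinder intervals $I_w$ of each level cover $\Lambda$. Different words may give the same interval, so this cover can be counted in two ways. With $\mathcal I_n$ denoting the \emph{set} $\{I_w:w\in[m]^n\}$, let
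\begin{equation}\label{eq:pressures}
\Phi(s):=\limsup_{n\to\infty}\frac1n\log\sum_{w\in[m]^n}|I_w|^s,
\qquad
\Phi^*(s):=\limsup_{n\to\infty}\frac1n\log\sum_{J\in\mathcal I_n}|J|^s .
\end{equation}
If $I$ is not a point, the lengths $|I_w|$ lie between two decreasing geometric sequences. Hence both functions are continuous and strictly decreasing, and each has one zero in $[0,\infty)$. The zero $s_\F$ of $\Phi$ is the \texttt{natural dimension} of Prokaj and Simon \cite{PS}. We call the zero $s^*_\F\le s_\F$ of $\Phi^*$ the \texttt{reduced natural dimension}. If $I$ is a point, we set $s_\F=s^*_\F=0$.

Earlier work gives sufficient conditions for the formula
\begin{equation}\label{eq:natural}
\dimH\Lambda=\dimB\Lambda=\min\{1,s_\F\}.
\end{equation}
We show that with $s^*_\F$ in place of $s_\F$ it holds for every CPLIFS.

\subsection{Earlier results on piecewise linear systems}
For injective maps with disjoint first cylinders, the dimensions of $\Lambda$ are given by the theory of expanding interval maps of Raith \cite{Raith} and Hofbauer \cite{Hof}. Overlapping systems were first treated by Prokaj and Simon \cite{PS}. They fix slopes which are \emph{small}; in particular, the Lipschitz constants of the $f_k$ are below $1/2$ and their sum is below $1$. Their main theorem gives \eqref{eq:natural} for all breaking points and vertical translations outside a set of less than full packing dimension.

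The affine pieces of the $f_k$, extended to $\R$, form the \texttt{generated self-similar IFS} $\mathcal S_\F$. Prokaj, Raith and Simon \cite[Theorem 1.4]{PRS} used Markov diagrams to prove \eqref{eq:natural} whenever $\mathcal S_\F$ satisfies the Exponential Separation Condition (ESC) of Hochman \cite{Hochman}. This is the result closest to ours. Prokaj and Raith \cite{PR} observed that the part of that proof which concerns Markov diagrams only needs $\mathcal S_\F$ to have no exact overlaps. For self-similar systems the ESC has now been replaced by the absence of exact overlaps, by OpenAI \cite{OpenAI} and by Kittle and Kogler \cite{KK}. We use their theorem.

These results do not give the dimension of $\Lambda$ when $\mathcal S_\F$ has exact overlaps. That happens, for instance, as soon as some $f_k$ fixes one of its breaking points. Bounded distortion can fail in this situation, so even the equality $\dimH\Lambda=\dimB\Lambda$ is not covered by the usual implicit methods. It is false for general bi-Lipschitz systems on the line \cite{BBFLX}.

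If $\F$ is self-similar, then $s^*_\F$ is the exponent of convergence of $\sum_g|g'|^s$, where $g$ runs through the semigroup generated by $\F$. Zerner \cite{Zerner} identified the dimension with this growth exponent under the weak separation property. Baker, Fraser and M\'ath\'e \cite[Section 5]{BFM} suggested that its minimum with $1$ might be the dimension of every self-similar set on the line. This is the case of our Main Theorem in which there are no breaking points.

\subsection{Notations}
Let $b_{k,1}<\dots<b_{k,l(k)}$ be the breaking points of $f_k$, and let $B$ be the set of all breaking points of the system. We label the open intervals of linearity $J_a$, from left to right for each map, by the alphabet
\[
\A:=\{(k,i):k\in[m],\ i\in[l(k)+1]\},
\]
and we write $\kappa(k,i):=k$. The similarity $S_a(x)=\rho_ax+t_a$ is the one that agrees with $f_{\kappa(a)}$ on $J_a$. Thus $\mathcal S_\F=\{S_a\}_{a\in\A}$. Put $\rho_{\max}:=\max_a|\rho_a|$ and $\rho_{\min}:=\min_a|\rho_a|$.

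For $\ba=a_1\dots a_n\in\A^n$ let $S_\ba:=S_{a_1}\circ\dots\circ S_{a_n}$, $\rho_\ba:=\rho_{a_1}\cdots\rho_{a_n}$, $\kappa(\ba):=\kappa(a_1)\dots\kappa(a_n)$ and $\ba|j:=a_1\dots a_j$. The empty composition is the identity. The set
\[
J_\ba:=\{x\in\R: S_{a_{j+1}\dots a_n}(x)\in J_{a_j}\text{ for all }j\in[n]\}
\]
is an open interval, possibly empty, on which $f_{\kappa(\ba)}=S_\ba$. For $w\in[m]^n$ put
\[
B_w:=\{x\in\R: f_{w_{j+1}\dots w_n}(x)\text{ is a breaking point of }f_{w_j}\text{ for some }j\in[n]\}.
\]
This set is finite, because the $f_k$ are finite-to-one. The components of $\R\setminus B_w$ are the non-empty intervals $J_\ba$ with $\kappa(\ba)=w$.

Elements of $\A^\N$ are denoted by $\omega$, and $\sigma$ is the left shift. For an invariant probability measure $\mu$ on $\A^\N$, let $h$ be its entropy and $\chi:=-\sum_a\mu[a]\log|\rho_a|>0$ its Lyapunov exponent. We write $H(\cdot)$ for the Shannon entropy under $\mu$ of a function of $\omega$ with finitely many values. For example, $H(S_{\omega|K})$ is the entropy of the random similarity $S_{\omega|K}$. Finally, $d$ is the Hamming distance on $\A^n$.

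\subsection{The steps of the argument}
Only the lower bound on $\dimH\Lambda$ is difficult.
\begin{enumerate}[label={\bf(\alph*)}]
\item We select one word for each composition $f_w|_I$. This leads to a subshift of $\A^\N$ and to an ergodic measure $\mu$ on it such that $h/\chi$ bounds both $s^*_\F$ and $\overline{\dim}_{\rm B}\Lambda$ from above.
\item If $h>0$, we show that $\mu$-typical orbits avoid the breaking points, and that the similarities $S_{\omega|K}$ carry all the entropy of $\mu$.
\item We change $o(n)$ letters of a typical word of length $n$, and get an affine branch that maps a fixed interval into itself.
\item Our Main Proposition extracts from these branches a family of almost the same exponential size that generates a free semigroup. This step is arithmetic: it uses a product formula on the field generated by the parameters.
\item The attractor of that family lies in $\Lambda$, and \cite{OpenAI,KK} give its dimension.
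\end{enumerate}
Step (c) is in the spirit of Katok's approximation of ergodic measures by horseshoes \cite{Katok}. The idea behind (d), separating affine maps by means of the other absolute values of a field, goes back to Garsia \cite{Garsia}; see also Breuillard and Varj\'u \cite{BV}.

\subsection{The organization of the paper}
Section \ref{sec:results} states the results and Section \ref{sec:ss} the theorem on self-similar sets that we quote. Steps (a)--(c) occupy Section \ref{sec:prep}. In Section \ref{sec:proofs} we deduce all our theorems from the Main Proposition, which is proved in Section \ref{sec:mainprop}. The Appendix constructs the product formula.

\section{Preliminaries and main results}\label{sec:results}

\subsection{Parameters and exact overlaps}
We use the parametrization of \cite{PS}. The \texttt{type} of $\F$ is $\boldsymbol\ell=(l(1),\dots,l(m))$, and $L:=\sum_kl(k)$. Fix a type and a vector of slopes $\boldsymbol\rho=(\rho_a)_{a\in\A}$, where $\rho_{k,i}\ne\rho_{k,i+1}$. The system is then determined by the breaking points $\mathfrak b=(b_{k,i})$ and the vertical translations $\boldsymbol\tau=(f_k(0))_{k\in[m]}$. The pairs $(\mathfrak b,\boldsymbol\tau)$ form an open subset of $\R^{L+m}$. Let
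\[
E_{\boldsymbol\rho}:=\{(\mathfrak b,\boldsymbol\tau):\text{the corresponding system does not satisfy \eqref{eq:natural}}\}.
\]
The main theorem of \cite{PS} says that $\dimP E_{\boldsymbol\rho}<L+m$ for small $\boldsymbol\rho$.

\begin{definition}
A CPLIFS has an \texttt{exact overlap} if $f_u=f_v$ on $I$ for two different words $u,v$ of the same length. It is \texttt{regular} if $\Lambda\cap B=\emptyset$.
\end{definition}

An exact overlap of $\F$ forces one in $\mathcal S_\F$, as we check in Section \ref{sec:typical}. The converse fails: take injective maps with disjoint first cylinders, one of which fixes one of its breaking points.

\subsection{The main results}

\begin{theorem}[Main Theorem]\label{thm:main}
Every CPLIFS $\F$ satisfies
\begin{equation}\label{eq:main}
\dimH\Lambda=\dimB\Lambda=\min\{1,s^*_\F\}.
\end{equation}
If $\F$ has no exact overlap, then this common value is $\min\{1,s_\F\}$.
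\end{theorem}

For the exceptional set we obtain the following.

\begin{theorem}\label{thm:typical}
Fix a type and a vector of slopes $\boldsymbol\rho$. Assume that $\rho_{\max}\le 1/2$, or that the slopes are algebraically independent over $\Q$.
\begin{enumerate}[label={\bf(\alph*)}]
\item The set $E_{\boldsymbol\rho}$ is covered by countably many hyperplanes. In particular,
\[
\dimP E_{\boldsymbol\rho}\le L+m-1.
\]
\item If the maps are injective, the breaking points need not be perturbed: for every $\mathfrak b$, the set $\{\boldsymbol\tau:(\mathfrak b,\boldsymbol\tau)\in E_{\boldsymbol\rho}\}$ is covered by countably many hyperplanes of $\R^m$.
\end{enumerate}
\end{theorem}

Both $L+m-1$ and $1/2$ are optimal.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label={\bf(\alph*)}]
\item If $m\ge3$ and $\sum_k\max_i|\rho_{k,i}|\le1$, then $E_{\boldsymbol\rho}$ contains a non-empty relatively open subset of a hyperplane.
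\item For every $\lambda_0>1/2$ there is a vector $\boldsymbol\rho$ of type $(1,1,0)$, with all slopes in $(0,\lambda_0)$, such that $E_{\boldsymbol\rho}$ has non-empty interior.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.2]{PRS} the inequality $\dimP E_{\boldsymbol\rho}<L+m$ is stated for every vector of slopes. Part (b) shows that some restriction on the slopes is necessary. The reason is that for special slopes $\mathcal S_\F$ fails the ESC for all translations. The theorem of \cite{PRS} that assumes the ESC is not affected.

We also show that, for regular systems with $0<s_\F\le1$, formula \eqref{eq:natural} is equivalent to the absence of exact overlaps (Lemma \ref{lem:drop}). We do not decide whether this equivalence extends to non-regular systems.

The key to the Main Theorem is a statement about similarities.

\begin{proposition}[Main Proposition]\label{prop:main}
Let $\{S_a\}_{a\in\A}$ be any finite family of contracting similarities of $\R$. Let $\mu$ be an ergodic invariant probability measure on $\A^\N$ with $h>0$ and
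\begin{equation}\label{eq:fullentropy}
H(S_{\omega|K})\ge Kh\quad\text{for all }K\ge1.
\end{equation}
Let $W_n\subset\A^n$ be sets, non-empty for large $n$, such that
\begin{equation}\label{eq:close}
\int d(\omega|n,W_n)\,d\mu(\omega)=o(n).
\end{equation}
Then for every $\varepsilon>0$ there are $n$ and $W\subset W_n$ with $\#W\ge e^{(h-\varepsilon)n}$ such that the maps $S_\bb$, $\bb\in W$, freely generate a semigroup and have a common ratio of modulus at least $e^{-(\chi+\varepsilon)n}$.
\end{proposition}

\section{Self-similar IFSs on $\R$}\label{sec:ss}

Besides textbook facts, such as the variational principle and the Shannon--McMillan--Breiman theorem (see \cite{Walters}), we use one result from the literature. It is the exact overlaps conjecture for self-similar sets.

\begin{theorem}[{OpenAI \cite{OpenAI}; Kittle, Kogler \cite[Corollary 1.2]{KK}}]\label{thm:eoc}
Let $g_i(x)=r_ix+c_i$, $i\in[M]$, be similarities of $\R$ with $0<|r_i|<1$ which freely generate a semigroup. Then their attractor has Hausdorff dimension $\min\{1,s\}$, where $\sum_i|r_i|^s=1$.
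\end{theorem}

The two proofs are independent, and both are recent preprints. We apply the theorem once, to maps whose common ratio is a product of slopes of $\F$. For algebraic ratios and arbitrary translations it is an earlier theorem of Rapaport \cite{Rapaport}, so that paper suffices when the slopes of $\F$ are algebraic.

\section{The preparation for the proof of the Main Theorem}\label{sec:prep}

Throughout this section $\F$ is a CPLIFS for which $I$ is not a point.

\subsection{Two facts about piecewise linear contractions}
Let $p(w)$ be the number of components of $\inte I\setminus B_w$, and let $p_n:=\max_{|w|\le n}p(w)$. The first fact is the familiar observation that piecewise contractions of an interval have subexponential complexity.

\begin{fact}\label{fact:pieces}
We have $\log p_n=o(n)$.
\end{fact}

\begin{proof}
Fix $K$. There is $\delta>0$ such that an interval shorter than $\delta$ contains at most one point of the finite set $\bigcup_{|v|=K}B_v$. Choose $N$ with $\rho_{\max}^N|I|<\delta$, and let $|w|\ge N$, $|v|=K$. The map $f_w$ sends each component of $\inte I\setminus B_w$ injectively onto an interval shorter than $\delta$. Since $B_{vw}=B_w\cup f_w^{-1}(B_v)$, we get $p(vw)\le2p(w)$. Hence $p_n\le C_K2^{n/K}$, and $K$ was arbitrary.
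\end{proof}

\begin{fact}\label{fact:horseshoe}
Suppose that $\Lambda$ is infinite. Then there are a non-empty open interval $U\subset I$, a word $r$ over $[m]$, and words $\bc^0,\bc^1$ over $\A$ of equal length, such that $f_r(I)\subset U$, $U\subset J_{\bc^0}\cap J_{\bc^1}$, and $S_{\bc^0}(U)$, $S_{\bc^1}(U)$ are disjoint subsets of $U$.
\end{fact}

\begin{proof}
Let $z\in\Lambda$ be the fixed point of $f_1$. Choose $\delta>0$ so that $V_-:=(z-\delta,z)$ and $V_+:=(z,z+\delta)$ contain no breaking point. Then $f_1$ maps each of them affinely into $V_-$ or into $V_+$.

The points $f_w(z)$ form a dense subset of $\Lambda$, so there are infinitely many of them. A high iterate of $f_1$ is finite-to-one and maps $I$ into $(z-\delta,z+\delta)$. Hence one of $V_\pm$, call it $V$, contains two different points $f_{w^0}(z)$ and $f_{w^1}(z)$. One of $V_\pm$ contains $f_1^N(V)$ for infinitely many $N$, and by symmetry we may assume it is $V_+$. In particular $I$ meets $V_+$.

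Take $U=(z,z+\delta')\subset I$ so short that it misses $B_{w^0}\cup B_{w^1}$ and that $f_{w^0}(\overline U)$, $f_{w^1}(\overline U)$ are disjoint subsets of $V$. Choose $N$ with $f_1^N(V)\subset U$, and put $e^i:=1^Nw^i$. Then $U$ misses $B_{e^0}\cup B_{e^1}$, and $f_{e^0}(\overline U)$, $f_{e^1}(\overline U)$ are disjoint subsets of $U$. The words $e^0e^1$ and $e^1e^0$ have the same two properties, and they have equal length. Let $\bc^0,\bc^1$ be the words with $\kappa(\bc^0)=e^0e^1$, $\kappa(\bc^1)=e^1e^0$ and $U\subset J_{\bc^i}$. The fixed point of $f_{e^0}$ lies in the open set $U$, so a high power of $e^0$ serves as $r$.
\end{proof}

\subsection{Constructing a subshift in $\A^\N$}
As is customary in the study of growth of semigroups, we call $w\in[m]^n$ \texttt{minimal} if it is lexicographically first among the words $v\in[m]^n$ with $f_v|_I=f_w|_I$. Since $I$ is invariant, subwords of minimal words are minimal. Let
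\[
\cL_n:=\{\ba\in\A^n:\ \kappa(\ba)\text{ is minimal and }J_\ba\cap\inte I\ne\emptyset\}.
\]
The language $\bigcup_n\cL_n$ is also closed under taking subwords, because $S_\bb(J_\bb\cap\inte I)$ is an open subset of $I$ for every $\bb$. Therefore the limit
\[
P(s):=\lim_{n\to\infty}\frac1n\log\sum_{\ba\in\cL_n}|\rho_\ba|^s
\]
exists. The function $P$ is continuous and strictly decreasing, and has a unique zero $\hat s\ge0$.

\begin{lemma}\label{lem:upper}
We have $\dimH\Lambda\le s^*_\F\le\hat s$ and $\overline{\dim}_{\rm B}\Lambda\le\hat s$. If $\F$ has no exact overlap, then also $s_\F\le\hat s$.
\end{lemma}

\begin{proof}
The covers $\mathcal I_n$ give $\dimH\Lambda\le s^*_\F$. If $w\in[m]^n$ is minimal, then every slope of $f_w|_I$ is $\rho_\ba$ for some $\ba\in\cL_n$ with $\kappa(\ba)=w$. Hence, for $s\ge0$,
\begin{equation}\label{eq:compare}
\sum_{J\in\mathcal I_n}|J|^s\le\sum_{w\in[m]^n\text{ minimal}}|I_w|^s\le|I|^s\sum_{\ba\in\cL_n}|\rho_\ba|^s .
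\end{equation}
This gives $s^*_\F\le\hat s$. Without exact overlaps all words are minimal, and it gives $s_\F\le\hat s$.

Let $s>\hat s$. By \eqref{eq:compare}, the sum $Z$ of $|I_w|^s$ over all minimal words, including the empty one, is finite. For $0<\delta<|I|$, each point of $\Lambda$ lies in some $I_{wk}$ with $k\in[m]$ and $|I_{wk}|\le\delta<|I_w|$. We may take $w$ minimal without changing either interval. So $\Lambda$ is covered by at most $mZ\delta^{-s}$ intervals of length at most $\delta$.
\end{proof}

Define the subshift
\[
Y:=\{\omega\in\A^\N:\omega|n\in\cL_n\text{ for all }n\},
\]
and let $Y_K\subset\cL_K$ be its set of words of length $K$. By compactness, for every $K$ there is $N$ such that $\ba|K\in Y_K$ for all $\ba\in\cL_{K+N}$. Thus the first $n$ blocks of length $K$ of any word in $\cL_{nK+N}$ belong to $Y_K$, and so $P(s)\le\frac1K\log\sum_{\ba\in Y_K}|\rho_\ba|^s$. Letting $K\to\infty$, we see that $P(s)$ is the topological pressure of the potential $s\log|\rho_{\omega_1}|$ on $Y$. A continuous potential on a subshift has an ergodic equilibrium state. We can therefore fix an ergodic measure $\mu$ on $Y$ with
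\begin{equation}\label{eq:equilibrium}
h=\hat s\,\chi .
\end{equation}

Let $\Pi(\omega):=\lim_nS_{\omega|n}(0)$. For $\omega\in Y$ and any choice of points $x_n\in J_{\omega|n}\cap I$, this is also the limit of $S_{\omega|n}(x_n)=f_{\kappa(\omega|n)}(x_n)$. It follows that for all $\omega\in Y$ and $n\ge1$,
\begin{equation}\label{eq:Pi}
\Pi(\omega)\in\Lambda,\qquad \Pi(\omega)=f_{\kappa(\omega|n)}(\Pi(\sigma^n\omega)),\qquad \Pi(\sigma^n\omega)\in\overline{J_{\omega_n}}.
\end{equation}

\subsection{The entropy of the ergodic measure}
The words of $Y$ were selected by looking at maps on the whole of $I$. The next lemma shows that their germs along a typical orbit already carry all the entropy.

\begin{lemma}\label{lem:germ}
Let $K\ge1$, and let $\omega\mapsto g_\omega$ be a Borel map from $Y$ into a finite set of functions $\R\to\R$. Suppose that for $\mu$-almost every $\omega$ we have $g_\omega=f_{\kappa(\omega|K)}$ in a neighbourhood of $\Pi(\sigma^K\omega)$. Then $H(g_\omega)\ge Kh$.
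\end{lemma}

\begin{proof}
For $N\ge1$, put $g^N_\omega:=g_\omega$ if $g_\omega=f_{\kappa(\omega|K)}$ on $I_{\kappa(\omega_{K+1}\dots\omega_{K+N})}$, and put $g^N_\omega:=f_{\kappa(\omega|K)}$ otherwise. These intervals shrink to $\Pi(\sigma^K\omega)$, so $\mu\{g^N_\omega\ne g_\omega\}\to0$. All values lie in one finite set, hence $H(g^N_\omega)\to H(g_\omega)$. On $I$ we have
\[
f_{\kappa(\omega|nK+N)}=g^N_\omega\circ g^N_{\sigma^K\omega}\circ\dots\circ g^N_{\sigma^{(n-1)K}\omega}\circ f_{\kappa(\omega_{nK+1}\dots\omega_{nK+N})}.
\]
This map on $I$ determines the minimal word $\kappa(\omega|nK+N)$. That word leaves at most $p_{nK+N}$ possibilities for $\omega|nK+N$. Therefore
\[
(nK+N)h\le H(\omega|nK+N)\le nH(g^N_\omega)+N\log m+\log p_{nK+N}.
\]
Divide by $n$ and let $n\to\infty$, using Fact \ref{fact:pieces}. Then let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:atoms}
If $h>0$, then $\Pi_*\mu$ has no atoms and $\mu$ satisfies \eqref{eq:fullentropy}.
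\end{lemma}

\begin{proof}
Suppose that $y$ is an atom. By ergodicity, almost every $\omega$ has $\Pi(\sigma^n\omega)=y$ for some $n$. By \eqref{eq:Pi}, $\Pi_*\mu$ is then carried by the countable set of points $f_w(y)$. Given $\varepsilon>0$, choose a finite set $F$ with $\Pi_*\mu(F)>1-\varepsilon$.

Fix $K$. If both $\Pi(\omega)$ and $\Pi(\sigma^K\omega)$ lie in $F$, let $g_\omega$ be the continuous function that is affine on each side of $\Pi(\sigma^K\omega)$ and agrees with $f_{\kappa(\omega|K)}$ near this point. It is determined by two points of $F$ and two slopes, each a product of $K$ of the numbers $\rho_a$. So there are at most $(\#F)^2(K+1)^{2\#\A}$ such functions. On the remaining set, of measure less than $2\varepsilon$, let $g_\omega:=f_{\kappa(\omega|K)}$. Lemma \ref{lem:germ} gives
\[
Kh\le\log2+2\log\#F+2\#\A\log(K+1)+2\varepsilon K\log m .
\]
Letting $K\to\infty$ and then $\varepsilon\to0$ yields $h=0$, a contradiction.

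Thus there are no atoms. In particular, for almost every $\omega$ no point $\Pi(\sigma^n\omega)$ belongs to $B$. By \eqref{eq:Pi}, $\Pi(\sigma^K\omega)$ then lies in the open interval $J_{\omega|K}$. So Lemma \ref{lem:germ} applies to $g_\omega=S_{\omega|K}$.
\end{proof}

\subsection{Affine branches with a common domain}
Assume $h>0$. Then $\Lambda$ is infinite by Lemma \ref{lem:atoms}. Fix $U,r,\bc^0,\bc^1$ as in Fact \ref{fact:horseshoe}, and put
\begin{equation}\label{eq:Wn}
W_n:=\{\bb\in\A^n:\ U\subset J_\bb,\ S_\bb(U)\subset U\}.
\end{equation}

\begin{lemma}\label{lem:closing}
The sets $W_n$ are non-empty for large $n$ and satisfy \eqref{eq:close}.
\end{lemma}

\begin{proof}
Let $j:=\lceil\log_2p_n\rceil$ and $n':=n-j|\bc^0|$. By Fact \ref{fact:pieces}, $n-n'=o(n)$. Take $n$ so large that $n'>|r|$. Given $\omega\in Y$, let $w\in[m]^{n'}$ be the word $\kappa(\omega|n')$ with its first $|r|$ letters replaced by $r$.

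The $2^j$ intervals $S_\bc(U)$, $\bc\in\{\bc^0,\bc^1\}^j$, are disjoint subsets of $\inte I$, while $\inte I$ contains fewer than $p_n\le 2^j$ points of $B_w$. So one of these intervals $S_\bc(U)$ misses $B_w$, and lies in some $J_{\bb'}$ with $\kappa(\bb')=w$. Put $\bb:=\bb'\bc\in\A^n$. As $U\subset J_\bc$, we have $U\subset J_\bb$. Moreover $S_\bb(U)\subset f_w(I)\subset f_r(I)\subset U$. Hence $\bb\in W_n$.

Let $|r|<i\le n'$, and let $a$ be the $i$-th letter of $\bb$, so that $\kappa(a)=\kappa(\omega_i)$. The interval $I_{w_{i+1}\dots w_{n'}}$ contains $f_{w_{i+1}\dots w_{n'}}(S_\bc(U))\subset J_a$. By \eqref{eq:Pi} it also contains $\Pi(\sigma^i\omega)\in\overline{J_{\omega_i}}$. If $a\ne\omega_i$, it must therefore contain a breaking point, and then $\dist(\Pi(\sigma^i\omega),B)\le\rho_{\max}^{n'-i}|I|$. By the invariance of $\mu$,
\[
\int d(\omega|n,W_n)\,d\mu\le|r|+(n-n')+\sum_{i=0}^{n}\Pi_*\mu\{x:\dist(x,B)\le\rho_{\max}^i|I|\}.
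\]
The terms of the sum tend to $\Pi_*\mu(B)=0$, so the right-hand side is $o(n)$.
\end{proof}

\section{The proofs of the theorems assuming the Main Proposition}\label{sec:proofs}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case when $I$ is a point is trivial. Otherwise, by Lemma \ref{lem:upper} and the inequality $s^*_\F\le s_\F$, both assertions follow from
\begin{equation}\label{eq:lower}
\dimH\Lambda\ge\min\{1,\hat s\}.
\end{equation}
We may assume $\hat s>0$, so that $h>0$ by \eqref{eq:equilibrium}. By Lemmas \ref{lem:atoms} and \ref{lem:closing}, the Main Proposition applies to $\mathcal S_\F$, $\mu$ and the sets \eqref{eq:Wn}. For $0<\varepsilon<h$, let $W\subset W_n$ be the set it provides. Each $S_\bb$ with $\bb\in W$ maps $\overline U$ into itself and agrees there with $f_{\kappa(\bb)}$. Hence the attractor of $\{S_\bb\}_{\bb\in W}$ is contained in $\Lambda$. Theorem \ref{thm:eoc} gives
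\[
\dimH\Lambda\ge\min\Big\{1,\frac{h-\varepsilon}{\chi+\varepsilon}\Big\}.
\]
Letting $\varepsilon\to0$ and using \eqref{eq:equilibrium}, we obtain \eqref{eq:lower}.
\end{proof}

\subsection{The exceptional parameters}\label{sec:typical}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
(a) Let $(\mathfrak b,\boldsymbol\tau)\in E_{\boldsymbol\rho}$. Then $I$ is not a point, and by Theorem \ref{thm:main} we have $f_u=f_v$ on $I$ for some $u\ne v$ of equal length. Looking near a point of $\inte I\setminus(B_u\cup B_v)$, we find words $\ba,\bc$ with $\kappa(\ba)=u$, $\kappa(\bc)=v$ and $S_\ba=S_\bc$. After cancelling their common prefix we may assume $a_1\ne c_1$. So $\mathbf t=(t_a)_{a\in\A}$ is a zero of the linear form
\begin{equation}\label{eq:form}
S_\ba(0)-S_\bc(0)=\sum_{j=0}^{|\ba|-1}\big(\rho_{\ba|j}\,t_{a_{j+1}}-\rho_{\bc|j}\,t_{c_{j+1}}\big).
\end{equation}
There are countably many such forms, and we claim that none vanishes identically.

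If $\rho_{\max}\le1/2$, evaluate the form at $t_{a_1}=-1/2$, $t_{c_1}=1/2$, with all other $t_a=0$. Then every $S_a$ maps $(-1,1)$ into itself, $S_{a_1}$ maps it into $(-1,0)$, and $S_{c_1}$ maps it into $(0,1)$. Hence $S_\ba(0)<0<S_\bc(0)$. If the slopes are algebraically independent, the coefficient of $t_{a_1}$ is non-zero, being an integer polynomial in the slopes with constant term $1$.

It remains to pass from $\mathbf t$ to $(\mathfrak b,\boldsymbol\tau)$. Continuity of $f_k$ gives
\[
t_{k,i+1}-t_{k,i}=(\rho_{k,i}-\rho_{k,i+1})\,b_{k,i},\qquad\text{and}\qquad t_{k,i}=\tau_k\ \text{ if }0\in\overline{J_{k,i}}.
\]
On each of the finitely many regions where the signs of the $b_{k,i}$ are fixed, the map $(\mathfrak b,\boldsymbol\tau)\mapsto\mathbf t$ is thus the restriction of an invertible linear map. This proves (a).

(b) By injectivity we can cancel the common prefix of $u$ and $v$ first, so that $\kappa(a_1)\ne\kappa(c_1)$. For fixed $\mathfrak b$, the differences $t_a-\tau_{\kappa(a)}$ are constants. So \eqref{eq:form} is an affine function of $\boldsymbol\tau$, whose linear part is obtained by substituting $t_a=\tau_{\kappa(a)}$. The two arguments above, applied to the variables $\tau_{\kappa(a_1)}$ and $\tau_{\kappa(c_1)}$, show that this linear part is non-zero.
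\end{proof}

\subsection{Sharpness}
The next lemma uses the graph-directed description of regular systems from \cite{PS}.

\begin{lemma}\label{lem:drop}
Let $\F$ be regular, and suppose that $I$ is not a point. If $\F$ has an exact overlap, then $s^*_\F<s_\F$. Consequently, if $s_\F\le1$, then \eqref{eq:natural} holds if and only if $\F$ has no exact overlap.
\end{lemma}

\begin{proof}
Choose $N$ so large that no cylinder of level at least $N$ meets $B$, and that $f_u=f_v$ on $I$ for two different words $u,v\in[m]^N$. The latter is arranged by appending letters to a given overlap. For $w,w'\in[m]^N$ the map $f_w$ is affine on $I_{w'}$. Let $c(w,w')>0$ be the modulus of its slope there. For blocks $w^1,\dots,w^q\in[m]^N$ we have
\[
|I_{w^1\dots w^q}|=c(w^1,w^2)\cdots c(w^{q-1},w^q)\,|I_{w^q}|.
\]
Appending fewer than $N$ further letters increases the sums of $s$-th powers by a factor of at most $m^N$. Hence $e^{N\Phi(s)}$ is the spectral radius of the positive matrix $(c(w,w')^s)_{w,w'}$.

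Replacing a block $v$ by $u$ does not change a cylinder. So $e^{N\Phi^*(s)}$ is at most the spectral radius of the same matrix with the row and column of $v$ deleted. By the Perron--Frobenius theorem this radius is strictly smaller. Thus $\Phi^*(s_\F)<0$, and $s^*_\F<s_\F$. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Consider the parameters with all $b_{k,i}>1$, all $|\tau_k|<1-\rho_{\max}$, and
\[
\frac{\tau_1}{1-\rho_{1,1}}=\frac{\tau_2}{1-\rho_{2,1}}\ne\frac{\tau_3}{1-\rho_{3,1}}.
\]
They form a non-empty relatively open subset of a hyperplane. For them $I\subset[-1,1]$, the system is regular, and $I$ contains two different fixed points. On $I$ the maps $f_1,f_2$ are similarities with a common fixed point, so $f_{12}=f_{21}$ there. The assumption on the slopes gives $\Phi(1)\le0$, that is $s_\F\le1$. Now apply Lemma \ref{lem:drop}.

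(b) For $N\ge2$ let $\lambda\in(1/2,1)$ be the solution of $\lambda+\lambda^2+\dots+\lambda^N=1$. Take $N$ so large that $\lambda<\lambda_0$. Define $T_{N+1}:=-1/2$ and $T_j:=(T_{j+1}+1)/\lambda$ for $j=N,\dots,0$. Then $T_0>\dots>T_N>1/2$. Fix $\delta>0$ with $\delta<3^{-N-2}$ and $\delta(T_0+2)<1/4$, and consider
\[
f_1(x)=f_2(x)=\begin{cases}\delta x-1,&x\le0,\\ \lambda x-1,&x\ge0,\end{cases}
\qquad\qquad f_3(x)=\delta x+T_0 .
\]
Let $X_j:=[T_j-\frac14,T_j+\frac14]$ for $0\le j\le N$, let $X_{N+1}:=[-2,-\frac14]$, and let $X:=\bigcup_jX_j$. For $k=1,2$ and $0\le j\le N$ we have
\[
f_k(X_j)\subset\inte X_{j+1},\qquad f_k(X_{N+1})\subset\inte X_{N+1},\qquad f_3\big([-2,T_0+\tfrac14]\big)\subset\inte X_0 .
\]
Keep the slopes, and let $(\mathfrak b,\boldsymbol\tau)$ range over a neighbourhood of the above parameters in which these inclusions persist and both breaking points stay in $(-\frac14,\frac14)$. We show that this neighbourhood lies in $E_{\boldsymbol\rho}$.

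For each such system $\Lambda\subset\inte X$, so it is regular. The attractor meets $X_0$ and $X_{N+1}$, so $I$ is not a point. The maps are increasing, hence $I\subset[-2,T_0+\frac14]$ and $f_3(I)\subset X_0$. On $X_0\cup\dots\cup X_N$ we have $f_k(x)=\lambda x+t_{k,2}$ for $k=1,2$. By the choice of $\lambda$,
\[
f_{12^N}(x)=\lambda^{N+1}x+t_{1,2}+t_{2,2}=f_{21^N}(x)\qquad\text{for }x\in X_0 .
\]
Thus $f_{12^N3}=f_{21^N3}$ on $I$, which is an exact overlap.

All cylinders of sufficiently high level lie in $X$. Along any orbit in $X$, at least one of any $N+2$ consecutive steps has slope $\delta$. Therefore $|I_w|\le C\delta^{|w|/(N+2)}$, and
\[
s_\F\le\frac{(N+2)\log3}{\log(1/\delta)}<1 .
\]
By Lemma \ref{lem:drop}, \eqref{eq:natural} fails.
\end{proof}

\section{The proof of the Main Proposition}\label{sec:mainprop}

In this section $\{S_a(x)=\rho_ax+t_a\}_{a\in\A}$ is an arbitrary finite family of contracting similarities. We write $\cnt(\ba)\in\mathbb Z^\A$ for the vector counting the occurrences of each letter in $\ba$, and $\|\cdot\|$ for the $\ell^1$ norm.

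\subsection{Recovering the beginning of a word}
Suppose that the letters of a word occur at nearly constant frequencies. We show that its similarity then determines the similarity of an initial segment, once we know the ratio of that segment and a short piece of the word right after it.

\begin{lemma}\label{lem:decode}
Let $\mathbf p=(p_a)_{a\in\A}$ be a probability vector and let $0<\varepsilon<1/2$. There are $\eta\in(0,1)$ and $K_0\ge2$ with the following property. Let $n\ge K\ge K_0$ and $K_1:=\lfloor(1-\varepsilon)K\rfloor$. Suppose that $\ba,\bc\in\A^n$ satisfy
\begin{enumerate}[label={\bf(\roman*)}]
\item $\|\cnt(\ba|j)-j\mathbf p\|\le\eta(K+j)$ and $\|\cnt(\bc|j)-j\mathbf p\|\le\eta(K+j)$ for all $j\le n$;
\item $\rho_{\ba|K_1}=\rho_{\bc|K_1}$, and $a_j=c_j$ for $K_1<j\le K$.
\end{enumerate}
If $S_\ba=S_\bc$, then $S_{\ba|K_1}=S_{\bc|K_1}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:product} of the Appendix to the field generated by all $\rho_a$ and $t_a$, and to the numbers $\rho_a$. On the resulting space $(\Omega,\nu)$ of absolute values define the integrable functions
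\[
u(v):=\sum_ap_a\log|\rho_a|_v,\qquad
G(v):=\max_a\big|\log|\rho_a|_v\big|+\max_a\log^+|t_a|_v+\mathbf 1_{\Omega_\infty}(v).
\]
We have $\int u\,d\nu=0$, and $u<0$ on a set of positive measure. So the positive and negative parts of $u$ satisfy
\[
A:=\int u^+d\nu=\int u^-d\nu>0 .
\]
Put $\eta:=\varepsilon A/(6\int G\,d\nu)$, which is less than $1$ since $|u|\le G$. Choose $K_0\ge 2$ so that for all $K\ge K_0$,
\begin{equation}\label{eq:K0}
1+\max\Big\{\log(2K),\ \log\frac{2}{1-e^{-\eta}}\Big\}\le\eta K .
\end{equation}

Let $d_j:=\rho_{\ba|j}\,t_{a_{j+1}}-\rho_{\bc|j}\,t_{c_{j+1}}$ for $0\le j<n$. These numbers add up to $S_\ba(0)-S_\bc(0)=0$. By (ii), $d_j=0$ for $K_1\le j<K$. Hence
\begin{equation}\label{eq:two}
x:=S_{\ba|K_1}(0)-S_{\bc|K_1}(0)=\sum_{0\le j<K_1}d_j=-\sum_{K\le j<n}d_j .
\end{equation}
We have to show that $x=0$. Suppose not. By (i), each of the two terms of $d_j$ has $v$-absolute value at most
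\begin{equation}\label{eq:term}
\exp\big(j(u+\eta G)+\eta KG+G\big).
\end{equation}
We estimate the sums in \eqref{eq:two} by the ultrametric inequality off $\Omega_\infty$, and by the triangle inequality on $\Omega_\infty$, where $G\ge1$. The first sum and \eqref{eq:K0} give
\begin{equation}\label{eq:first}
\log|x|_v\le K_1u^++3\eta KG\qquad\text{for all }v .
\end{equation}
Where $u\le-2\eta G$, the bound \eqref{eq:term} does not increase with $j$, and on $\Omega_\infty$ it decreases at each step by the factor $e^{-\eta}$ at least. So the second sum and \eqref{eq:K0} give
\begin{equation}\label{eq:second}
\log|x|_v\le-Ku^-+3\eta KG\qquad\text{if }u\le-2\eta G .
\end{equation}
At all other $v$ we have $u^-\le2\eta G$. Using \eqref{eq:first} there, we conclude that on all of $\Omega$,
\[
\log|x|_v\le K_1u^+-Ku^-+5\eta KG .
\]
Integration and the product formula yield
\[
0\le-\varepsilon KA+5\eta K\int G\,d\nu=-\tfrac16\,\varepsilon KA,
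\]
a contradiction.
\end{proof}

\subsection{Selecting a free subsystem}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $M:=\#\A$, $\mathbf p:=(\mu[a])_{a\in\A}$ and $0<\varepsilon<1/2$. It suffices to prove the statement with $C\varepsilon$ in place of $\varepsilon$, where $C$ depends only on $M$ and $\rho_{\min}$. Take $\eta$ and $K_0$ from Lemma \ref{lem:decode}, and put $\theta:=\varepsilon\eta/3$.

\medskip
\textbf{Step 1: the block length.}
Let $K\ge K_0$ and $K_1=\lfloor(1-\varepsilon)K\rfloor$. The \texttt{core} of a block $\beta\in\A^K$ is $\beta|K_1$, and the remaining letters form its \texttt{buffer}. The \texttt{deviation} of $\beta$ is
\[
D(\beta):=\frac1K\max_{j\le K}\|\cnt(\beta|j)-j\mathbf p\|\in[0,2].
\]
Divide $\A^{K_1}$ into classes of words that define the same similarity. List each class in order of non-increasing $\mu$-measure of the cylinders. The \texttt{rank} $R(\beta)\in[M^K]$ is the position of the core of $\beta$ in its list. Thus a core is determined by its similarity and its rank.

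By the ergodic theorem, $\int D(\omega|K)\,d\mu\to0$ as $K\to\infty$. The product of $R(\beta)$ and the measure of the core of $\beta$ is at most the measure of its class. Together with \eqref{eq:fullentropy}, this gives
\[
\int\log R(\omega|K)\,d\mu\le H(\omega|K_1)-H(S_{\omega|K_1})\le H(\omega|K_1)-K_1h=o(K).
\]
We can therefore fix $K\ge\max\{K_0,1/\varepsilon\}$ such that
\begin{equation}\label{eq:K}
\int D(\omega|K)\,d\mu\le\frac\theta{20},\qquad
\int\log R(\omega|K)\,d\mu\le\frac{\varepsilon K}{20},\qquad
4(K+1)^M\le e^{\varepsilon K}.
\end{equation}

\medskip
\textbf{Step 2: many words of $W_n$ have small deviations and ranks.}
Let $n=NK$ with $N$ large, and cut each word of length $n$ into blocks $\beta_1,\dots,\beta_N\in\A^K$. Let $W'$ be the set of words in $W_n$ with
\begin{equation}\label{eq:budget}
\sum_{i=1}^ND(\beta_i)\le\theta N,\qquad\sum_{i=1}^N\log R(\beta_i)\le\varepsilon n .
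\end{equation}
Choose $\gamma>0$, independent of $N$, so small that $2\gamma K\le\theta/2$ and $\gamma K\log M\le\varepsilon/2$, and that Hamming balls of radius $\gamma n$ in $\A^n$ have at most $e^{\varepsilon n}$ elements.

By \eqref{eq:K} and Markov's inequality, with probability at least $4/5$ the word $\omega|n$ satisfies \eqref{eq:budget} with both right-hand sides halved. By \eqref{eq:close} and the Shannon--McMillan--Breiman theorem, with probability tending to $1$ we have $d(\omega|n,W_n)\le\gamma n$ and $\mu[\omega|n]\le e^{-(h-\varepsilon)n}$. So for large $N$ at least $\frac12e^{(h-\varepsilon)n}$ words have all these properties. Changing at most $\gamma n$ letters affects at most $\gamma n$ blocks. By the choice of $\gamma$, each of these words is therefore within distance $\gamma n$ of $W'$. Hence
\begin{equation}\label{eq:W'}
\#W'\ge\tfrac12e^{(h-2\varepsilon)n}.
\end{equation}

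\medskip
\textbf{Step 3: the choice of $W$.}
For a word in $W'$, call an index $i\in[N]$ \texttt{good} if $i\le(1-\varepsilon)N$ and
\begin{equation}\label{eq:good}
D(\beta_i)+\dots+D(\beta_{i+j-1})\le\eta j\qquad\text{for all }1\le j\le N-i+1 .
\end{equation}
Otherwise call it bad. Going from left to right, we can cover the indices that violate \eqref{eq:good} by disjoint runs of indices, on each of which the mean of $D$ exceeds $\eta$. By \eqref{eq:budget}, there are at most $\theta N/\eta=\varepsilon N/3$ such indices. So for large $N$ at most $2\varepsilon N$ indices are bad.

The \texttt{signature} of a word in $W'$ consists of the following data.
\begin{enumerate}[label={\bf(\arabic*)}]
\item The set of bad indices and the blocks at these indices. There are at most $2^NM^{2\varepsilon n}$ possibilities.
\item The sequence of all buffers. As $K-K_1\le2\varepsilon K$, there are at most $M^{2\varepsilon n}$ possibilities.
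\item The sequence of the vectors $\cnt(\beta_i|K_1)$. There are at most $(K+1)^{MN}$ possibilities.
\item The sequence of all ranks. Their product is at most $e^{\varepsilon n}$, so there are at most $e^{2\varepsilon n}(\sum_{R\ge1}R^{-2})^N\le2^Ne^{2\varepsilon n}$ possibilities.
\end{enumerate}
By \eqref{eq:K}, the number of signatures is at most $e^{(3+4\log M)\varepsilon n}$. Let $W\subset W'$ be a largest set of words with a common signature. For large $N$, \eqref{eq:W'} gives
\[
\#W\ge e^{(h-(6+4\log M)\varepsilon)n}.
\]
By (2) and (3), all $\bb\in W$ have the same vector $\cnt(\bb)$, and $\|\cnt(\bb)-n\mathbf p\|\le\theta n$ by \eqref{eq:budget}. So the maps $S_\bb$ have a common ratio, of modulus at least $e^{-(\chi+\varepsilon|\log\rho_{\min}|)n}$.

\medskip
\textbf{Step 4: freeness.}
Suppose that two different finite sequences of words from $W$ give the same similarity. Comparing ratios, we see that the sequences have the same length. Consider the first block at which the two concatenations differ, and let $i\in[N]$ be its index within its word from $W$. By (1), the index $i$ is good for both words. Delete all earlier blocks. Since similarities are invertible, the remaining words $\ba$ and $\bc$ satisfy $S_\ba=S_\bc$. Their first blocks differ.

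In each of $\ba$ and $\bc$, the sum of $D$ over the first $j$ blocks is at most $\eta j$, for every $j$. For $j\le N-i+1$ this is \eqref{eq:good}. A larger $j$ exceeds $\varepsilon N$, and $j$ consecutive blocks meet at most $j/N+2$ words from $W$. By \eqref{eq:budget}, the sum is then at most
\[
\theta(j+2N)\le3\theta j/\varepsilon=\eta j .
\]
Consequently, for every length $q\le|\ba|$,
\[
\|\cnt(\ba|q)-q\mathbf p\|\le\eta K\lceil q/K\rceil\le\eta(K+q),
\]
and the same holds for $\bc$. This is condition (i) of Lemma \ref{lem:decode}. Condition (ii) follows from (2) and (3). The lemma shows that the cores of the first blocks of $\ba$ and $\bc$ define the same similarity. By (4) they have the same rank, so they are equal. The buffers are equal too, hence the first blocks coincide. This contradiction completes the proof.
\end{proof}

\section{Appendix}

The product formula for number fields extends to finitely generated fields if the archimedean absolute values are averaged over a torus. This is known, and underlies the heights of Moriwaki \cite{Moriwaki}. We include the construction because we also need property (c) below.

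\begin{lemma}\label{lem:product}
Let $\mathbb K\subset\R$ be a finitely generated field, and let $x_1,\dots,x_M\in\mathbb K$ satisfy $0<|x_i|<1$. There are a measure space $(\Omega,\nu)$, a set $\Omega_\infty\subset\Omega$ of finite measure, and absolute values $|\cdot|_v$ on $\mathbb K$, $v\in\Omega$, such that:
\begin{enumerate}[label={\bf(\alph*)}]
\item $|\cdot|_v$ satisfies the triangle inequality, and is ultrametric for $v\notin\Omega_\infty$;
\item for $x\in\mathbb K\setminus\{0\}$, the function $v\mapsto\log|x|_v$ is integrable and has integral $0$;
\item the set of $v$ with $|x_i|_v<1$ for all $i$ has positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=(T_1,\dots,T_d)$ be a transcendence basis of $\mathbb K$, and write $\mathbb K=\Q(T)(\xi)$. Let $Q(T,\cdot)$ be the minimal polynomial of $\xi$ over $\Q(T)$, and let $D$ be its degree. Each $x\in\mathbb K$ equals $R_x(T,\xi)$, where $R_x$ is a polynomial of degree less than $D$ in the last variable with coefficients in $\Q(T)$.

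Since $\xi$ is a simple root, there is a holomorphic function $y(z)$ near $T\in\mathbb C^d$ with $y(T)=\xi$ and $Q(z,y(z))=0$. On a small polydisc about $T$ we have
\begin{equation}\label{eq:polydisc}
|R_{x_i}(z,y(z))|<1\qquad\text{for all }i .
\end{equation}
Replace $T$ by $(T-q)/\delta$, where $q\in\Q^d$ is close to $T$ and $\delta>0$ is a small rational number. This does not change $\Q(T)$, and in the new coordinates the polydisc contains the unit torus $\mathbb T^d$. We give $\mathbb T^d$ its Haar probability measure $dz$. If $d=0$, the torus is one point.

For almost every $z\in\mathbb T^d$ the coordinates of $z$ are algebraically independent over $\Q$. Let $\Omega_\infty$ consist of the pairs $v=(z,y)$, where $z$ is such a point and $y$ is one of the $D$ roots of $Q(z,\cdot)$. We equip it with $dz$ times counting measure. The map $x\mapsto R_x(z,y)$ embeds $\mathbb K$ in $\mathbb C$, and we put $|x|_v:=|R_x(z,y)|$. Then (c) follows from \eqref{eq:polydisc}.

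Let $P$ run through the irreducible elements of $\mathbb Z[T]$ up to sign, including the rational primes. The logarithmic Mahler measure $\mathrm m(P):=\int\log|P(z)|\,dz$ is finite and non-negative. Complete $\Q(T)$ with respect to the ultrametric absolute value $e^{-\ord_P}$. There are $D$ embeddings of $\mathbb K$ over $\Q(T)$ into an algebraic closure of this completion. For each of them we add to $\Omega$ a point of mass $\mathrm m(P)$, carrying the induced absolute value. This defines $(\Omega,\nu)$, and (a) is clear.

For non-zero $x\in\Q(T)$, unique factorization in $\mathbb Z[T]$ gives
\[
\int\log|x(z)|\,dz=\sum_P\mathrm m(P)\ord_P(x),
\]
which is (b) for such $x$. A general $x\ne0$ is a root of a monic polynomial with coefficients $c_j\in\Q(T)$. Hence
\[
\log^+|x|_v\le\sum_j\log^+|c_j|_v+\mathbf 1_{\Omega_\infty}(v)\log2 .
\]
Applying this to $x$ and to $1/x$ proves integrability. Finally, the sum of $\log|x|_v$ over the $D$ points belonging to a given $z$ or $P$ is the logarithm of the corresponding absolute value of the norm $N_{\mathbb K/\Q(T)}(x)$. So the integral vanishes by the previous case.
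\end{proof}

\end{document}
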